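# Vacuum Decay and Survival in Fast Oscillon Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse collisions of localized lumps in the quartic scalar field theory with a false vacuum, in one, two and three space dimensions. Campos, Manton and Mohammadi found numerically, in one dimension, that two oscillons with enough energy can make the vacuum decay. We prove that there is also an upper limit on the collision energy. If each lump lies on the false-vacuum side of the barrier and is lighter than the sphaleron, then above a critical speed the vacuum survives for all time. In one dimension, two Fodor oscillons of small amplitude never cause decay, at any speed or phase. Conversely, we prove in all three dimensions that a small, fast projectile can drive a slightly contracted sphaleron over the barrier, although neither causes decay alone. Some pairs therefore destroy the false vacuum over a range of speeds and leave it intact at all sufficiently high speeds.

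## I. Introduction

Oscillons are long-lived, localized oscillations of a scalar field [1, 2]. At small amplitude they are described by the expansion of Fodor *et al.* [3]. Around a false vacuum they are closely related to the sphaleron, the unstable static solution on top of the energy barrier. A sphaleron pushed inwards collapses to an oscillon [4], and one pushed outwards becomes a growing bubble [5].

Campos, Manton and Mohammadi [6] simulated oscillon collisions in one dimension and found windows of velocity in which the false vacuum decays. They attributed this to the combined mass and kinetic energy exceeding the sphaleron mass $M_S$, and asked whether it can also happen in higher dimensions. Later simulations treated sphaleron collisions in $\phi^6$ models [7], and a single collapsing bubble in two and three dimensions [8].

There are earlier indications that energy is not the whole story. Classical transitions induced by wave packets need many incoming quanta even at high energy [9, 10]. Ultrarelativistic solitons pass almost freely through one another [11], with corrections computed perturbatively in [12]. Free passage, however, describes only a short time. Afterwards the lumps oscillate, radiate and interact indefinitely, with total energy far above $M_S$. Potential-well arguments [13], and their extensions to slightly higher energy [14], do not reach this regime.

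Here we control the whole future of such collisions, in the model of [6] with positive quartic term. Call a lump *subcritical* if it is on the false-vacuum side of the barrier and its invariant mass is below $M_S$. Alone, it never causes decay. We prove three results.

1. In dimensions $d=1,2,3$, two subcritical lumps colliding above a critical speed never cause decay (Theorem 1).
2. For $d=1$, two Fodor oscillons below a fixed amplitude never cause decay, whatever their speed and phases (Theorem 2).
3. For $d=1,2,3$, there are pairs of subcritical lumps whose collision does cause decay (Theorem 3).

The main new step is a bound, uniform in time, on the momentum that receding lumps can exchange. It needs no information about the lifetime or fate of an oscillon.

Sec. II describes the model and its barrier. Sec. III bounds the force between receding lumps. Fast collisions are treated in Sec. IV, and collisions that trigger decay in Sec. V. Sec. VI contains our conclusions.

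## II. The Field Theory and its Sphaleron Barrier

### A. The sphaleron

The field equation is
$$\phi_{tt}-\Delta\phi+V'(\phi)=0,\qquad V=\tfrac12\phi^2(1-2\alpha\phi+\phi^2),\qquad \alpha=\coth 2s>1. \tag{2.1}$$
The false vacuum is $\phi=0$, and $V<0$ precisely for $\tanh s<\phi<\coth s$. Initial data are smooth, with all derivatives square integrable. The nonlinearity is energy-subcritical and $V\ge\frac14\phi^4-\alpha^2\phi^2$, so solutions are global and smooth, and depend continuously on the data in $H^1\times L^2$.

We also use $V_c=V-c\phi^2$, with $0\le c\le\frac18$. Let $M_c$ be the energy of its sphaleron, so that $M_0=M_S$, and let $S$ be the sphaleron of $V$. For $d=1$ these are explicit. For $d=2,3$ we use two published results.

- The static equation has a unique positive solution vanishing at infinity, up to translation. It is radially decreasing, exponentially decaying and non-degenerate [15, Theorem 2]. Hence $M_c$ is continuous in $c$.
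- Every continuous path in $H^1(\mathbb R^d)$ from $0$ to a field of negative static energy, for $V_c$, reaches static energy at least $M_c$ [16]. That result concerns even potentials, and applies because $V_c(\phi)\ge V_c(|\phi|)$.

### B. Light-cone momenta

Let $x$ be the coordinate along the collision axis and $y\in\mathbb R^{d-1}$ the transverse one. We call $\phi(t,x,\cdot)$ a *slice*. Its $L^2$ and $H^k$ norms in $y$ are $\|\phi\|$ and $\|\phi\|_k$; for $d=1$ both mean $|\phi|$. Put
$$U[\phi]=\int\big(\tfrac12|\nabla_y\phi|^2+V(\phi)\big)\,dy .$$
The energy density, momentum density and pressure, integrated over $y$, are
$$e=\tfrac12\|\phi_t\|^2+\tfrac12\|\phi_x\|^2+U,\qquad p=-\int\phi_t\phi_x\,dy,\qquad \sigma=e-2U .$$
They obey $e_t+p_x=0$ and $p_t+\sigma_x=0$. With $D_\pm=\partial_t\pm\partial_x$, we have $e\pm p=\frac12\|D_\mp\phi\|^2+U$.

For an interval $I$ let $P_\pm(I)=\int_I(e\pm p)\,dx$. We write $P_\pm$ for the conserved totals, and $R_\pm(t,x)$, $L_\pm(t,x)$ for the parts to the right and left of $x$. The *mass* of a field is $\sqrt{P_+P_-}$. The conservation laws give
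$$D_+R_-=-\|D_+\phi\|^2\le0, \tag{2.2}$$
so $R_-$ never increases along a right-moving light ray.

### C. The barrier

A point $(t,x)$ is *$c$-confined* if $U[\phi]\ge c\|\phi\|^2$ there. It is *$c$-critical* if equality holds and the slice is nonzero. Both notions are invariant under boosts along $x$. For $d=1$, a field is everywhere $0$-confined exactly when $\phi\le\tanh s$.

Since $\int|f|^3dy\le C\|f\|\,\|f\|_1^2$, there is a $\rho>0$ such that
$$\|f\|\le\rho\quad\Longrightarrow\quad U[f]\ge\tfrac14\|f\|_1^2. \tag{2.3}$$
Thus confinement can fail only where $\|\phi\|>\rho$, which is a bounded set of $x$ on any finite time interval. If it is lost as $t$ or $c$ increases, there is a critical point at the last value for which it holds.

In a confined region $e\ge|p|$ and $e\ge|\sigma|$, so the energy in an interval bounds the energy at each time in its domain of dependence. For $c>0$, the bound $V\ge-C\phi^2$ also gives
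$$\|\phi_t\|^2+\|\phi_x\|^2+\|\phi\|_1^2\le Ce . \tag{2.4}$$

We say that the vacuum *survives* if, for some $c>0$, the field is everywhere $c$-confined at all late times. The region where $V(\phi)<0$ then has bounded volume, and for $d=1$ it is empty. The vacuum *decays* if this volume grows at least linearly in $t$.

**Lemma 1.** *Let $I$ be a $c$-confined interval with a $c$-critical endpoint. Suppose that its other endpoint $x_1$ is infinite, or satisfies $\|\phi(x_1)\|_1\le\rho$. Then*
$$\sqrt{P_+(I)P_-(I)}\ge\tfrac12M_c-C\|\phi(x_1)\|_1^2,$$
*where the last term is absent if $x_1$ is infinite.*

*Proof.* For $\lambda>0$ put $k=\frac12(\lambda+\lambda^{-1})$. Minimizing over $\phi_t$ gives
$$\lambda P_+(I)+\lambda^{-1}P_-(I)\ge2\int_I\Big(\frac1{2k}\|\phi_x\|^2+kU\Big)dx .$$
The integral is the static energy of the field $f$ obtained by stretching $\phi$ by a factor $k$ in $x$. If $x_1$ is finite, join $f$ linearly to zero over a unit length. This costs at most $C\|\phi(x_1)\|_1^2$ and preserves confinement.

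We may now regard $f$ as defined on $x\ge0$, with its critical slice at $0$. Let $U_c=U-c\|\cdot\|^2$. It suffices to show that
$$E_c:=\int_0^\infty\big(\tfrac12\|f_x\|^2+U_c[f]\big)dx\ge\tfrac12M_c,$$
and then to minimize over $\lambda$. For $d=1$ this is the Bogomolny bound.

For $d=2,3$, the gradient and potential parts of $U_c[f(0)]$ cancel. A slight dilation in $y$ therefore gives a slice $g$, arbitrarily close to $f(0)$ in $H^1$, with $U_c[g]<0$. Extend $f$ by interpolating linearly to $g$ on $[-1,0]$, and by $g$ further left. As $a$ runs from $+\infty$ to a large negative value, the fields $f(a+|x|,y)$ form a path from $0$ to negative energy. Their energy never exceeds $2E_c+o(1)$ as $g\to f(0)$. Hence $2E_c\ge M_c$. ∎

By Cauchy–Schwarz, $\sqrt{P_+P_-}$ is superadditive over confined intervals. So a $c$-confined field with a $c$-critical point has mass at least $M_c$.

A field is *subcritical* if it is everywhere $0$-confined and has mass at most some $M<M_S$. Choose $0<c\le\frac1{16}$ with $M_{c'}>M$ for all $c'\le2c$. No critical point can then appear as $c'$ increases to $2c$, or as time passes. A subcritical field is therefore $2c$-confined forever.

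## III. The Force between Receding Lumps

As in Manton's method [17], the force between two lumps is the pressure $\sigma$ at a point between them. We must show that its attractive part has only a small cumulative effect.

The conservation laws provide an Airy stress function $F(t,x)$ with
$$F_{xx}=e,\qquad F_{xt}=-p,\qquad F_{tt}=\sigma .$$
It is a scalar under boosts. For a positive stress tensor it would be convex (see [18]). In a confined region it is convex in $x$, but $\sigma$ can be negative.

The field equation gives the virial identity
$$\sigma=\|\phi_x\|^2+\tfrac14(\partial_t^2-\partial_x^2)\|\phi\|^2+\tfrac12\int(\phi^4-\alpha\phi^3)\,dy. \tag{3.1}$$
So the averaged tension is weak wherever the energy density is low. We locate such points by a sup-convolution, a standard device in the theory of viscosity solutions [19].

**Lemma 2.** *Let $c>0$, and let $T$ be large. Suppose that the square $|t|,|x|\le2T$ is $c$-confined and contains energy at most $\mu\le1$ at each time. Then, on $|t|\le T$, the function $F(t,0)$ differs from a convex function by at most $C\mu T^{5/6}$.*

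*Proof.* All second derivatives of $F$ are bounded by $e$. Thus $\nabla F$ varies by at most $C\mu$ in $x$, and its average over $x$ varies by at most $C\mu$ in time. After subtracting an affine function, $|\nabla F|\le C\mu$ on the square.

Put $\ell=T^{1/6}$ and $D=T^{5/6}$. Let $\tilde F$ be the convolution of $F$ with a smooth non-negative bump of unit integral and radius $\ell$ in $(t,x)$. Define
$$f(t)=\max_{|x|\le T}\Big[\tilde F(t,x)-\frac{\mu x^2}{2D}\Big].$$
Any maximizer obeys $|x_*|\le CD$, and $|f(t)-F(t,0)|\le C\mu D$.

With $h=10\ell$, maximality gives
$$\int(h-|x|)_+\,\tilde F_{xx}(t,x_*+x)\,dx=\tilde F(t,x_*+h)+\tilde F(t,x_*-h)-2\tilde F(t,x_*)\le\frac{\mu h^2}{D}.$$
So at some time within $\ell$ of $t$, the energy in $|x-x_*|\le5\ell$ is at most $25\mu\ell/D$. By causality the same bound holds in $|x-x_*|\le\ell$ at every time within $\ell$ of $t$.

On this slab, (2.4) and the Sobolev inequality give $\int\phi^2\le C\mu\ell/D$ and $\int|\phi|^3\le C(\mu\ell/D)^{3/2}$. Convolve (3.1) with the bump, moving the derivatives onto the bump. This gives
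$$\tilde F_{tt}(t,x_*)\ge-C\ell^{-3}\,\frac{\mu\ell}{D}-C\ell^{-1}\Big(\frac{\mu\ell}{D}\Big)^{3/2}\ge-C\mu T^{-7/6}.$$
Hence $f(t)+C\mu T^{-7/6}t^2$ is touched from below, at every point, by a smooth function with positive second derivative. It is therefore convex. The added term is at most $C\mu T^{5/6}$. ∎

The trivial error would be $C\mu T$. The gain of $T^{-1/6}$ is summable over geometrically increasing times, and this is what allows an estimate for all time.

**Lemma 3.** *Given $c>0$ and $0<\eta<1$, there are positive constants $\theta<1$, $\ell_0$, $\delta$, $\mu_0$ and $C_\eta$ with the following property. Suppose that $\phi$ is everywhere $c$-confined for $0\le t\le t_*$, and that for some $\mu\le\mu_0$*
$$R_-(0,0)\le\mu,\qquad L_+(0,0)\le\mu,\qquad\int_{|x|\le\ell_0}e(0,x)\,dx\le\delta\mu. \tag{3.2}$$
*Then*
$$R_-(t_*,\theta t_*)\le R_-(0,0)+\eta\mu,\qquad L_+(t_*,-\theta t_*)\le L_+(0,0)+\eta\mu,$$
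*and the energy in $|x|\le\theta t_*+1$ at time $t_*$ is at most $C_\eta\mu$.*

*Proof.* Normalize $F$ and $\nabla F$ to vanish at the origin. Then
$$D_+F=R_-(0,0)-R_-\le\mu,\qquad D_-F=L_+(0,0)-L_+\le\mu. \tag{3.3}$$
In particular $F\le\mu t$ for $|x|\le t\le t_*$.

In the triangle $t+|x|\le\ell_0$, the energy in each spatial segment and the energy flux through each null segment are at most $\delta\mu$. Hence $|D_\pm F|\le C\delta\mu$ there. For small $\delta$ this proves the lemma when $t_*\le\frac12\ell_0-1$, so assume $t_*$ is larger.

Put $v=1-\eta/2$, with Lorentz factor $\gamma_v$, and let $(\tau,\zeta)$ be rest-frame coordinates for the line $x=vt$. The wedge
$$|\zeta|\le\tau/2,\qquad\tau\le\tau_*=2t_*/(3\gamma_v)$$
lies in $0\le t\le t_*$. On it $F\le2\gamma_v\mu\tau$. Let $g(\tau)$ be the value of $F$ at $\zeta=0$. Put $\tau_n=(21/20)^n\tau_0$, and let $m_n$ be the mean slope of $g$ on $[\tau_n,\tau_{n+1}]$.

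We claim that
$$m_n\ge-\eta\mu/4\qquad\text{whenever }\tfrac{11}{10}\tau_n\le\tau_*. \tag{3.4}$$
Once $\tau_0$ is fixed, we choose $\ell_0$ and $\delta$ so that $|g'|\le\eta\mu/8$ on $[0,\tau_1]$. This covers $n=0$.

Suppose (3.4) holds for indices below $n$. Then $g(\tau_n)\ge-\mu\tau_n$. Convexity in $\zeta$ and the upper bound on $F$ now bound $F_\zeta$ on $|\zeta|\le\tau_n/4$. The energy in this interval is thus at most $C\gamma_v\mu$. By causality, Lemma 2 applies around $(\tau_n,0)$ with $T=\tau_n/20$, provided $\mu_0$ is small. It gives
$$m_n\ge m_{n-1}-C\gamma_v\mu\,\tau_n^{-1/6}.$$
Summing, $m_n\ge-\eta\mu/8-C\gamma_v\mu\tau_0^{-1/6}$. A large $\tau_0$ closes the induction.

For large $\ell_0$, the part of the line with $t_*/4\le t\le t_*/2$ contains an interval $[\tau_n,\tau_{n+1}]$ covered by (3.4). It contains a point $Q$ where
$$g'=\tfrac12\gamma_v\big[(1+v)D_+F+(1-v)D_-F\big]\ge-\eta\mu/4 .$$
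By (3.3), $D_+F(Q)\ge-\eta\mu$. By (2.2) this bound persists along the right-moving ray from $Q$. The ray reaches time $t_*$ at a point $x_e\in[0,\theta t_*]$, where $\theta=1-\eta/8$. Since $R_-$ is non-increasing in $x$, the first inequality follows. The second is its mirror image.

Finally, $g(\tau_{n+1})\ge-\mu\tau_{n+1}$ and $g'\le\gamma_v\mu$ give $F(Q)\ge-C\mu t_*$. Following the ray gives $F(t_*,x_e)\ge-C\mu t_*$. But $F(t_*,\cdot)$ is convex and at most $\mu t_*$ on $[-t_*,t_*]$. So $|F_x|\le C_\eta\mu$ on $|x|\le\frac12(1+\theta)t_*$. For large $\ell_0$ this includes $|x|\le\theta t_*+1$, which proves the energy bound. ∎

**Lemma 4.** *Given $c>0$, $M'<M_c$ and $K>0$, there are $\ell_0,\delta,\mu_0>0$ with the following property. Suppose that at $t=0$ the field is everywhere $c$-confined, satisfies (3.2) with $\mu\le\mu_0$, and*
$$P_\pm\le K/\mu,\qquad P_+R_-(0,0)\le M'^2,\qquad P_-L_+(0,0)\le M'^2 .$$
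*Then it is everywhere $c$-confined for all $t\ge0$.*

*Proof.* Choose $\eta$ with $M'^2+K\eta<M_c^2$. If confinement holds only up to $t_*$, there is a critical point $X$ at that time.

By Lemma 3, (2.4) and the Sobolev inequality in $x$, we have $\|\phi\|^2\le C\mu$ on $|x|\le\theta t_*+1$. For small $\mu_0$, $X$ lies outside this interval, say on the right. Choose $x_1\in[\theta t_*,\theta t_*+1]$ with $\|\phi(x_1)\|_1^2\le C\mu$.

Apply Lemma 1 to $[x_1,X]$ and $[X,\infty)$, and then use Lemma 3:
$$(M_c-C\mu)^2\le R_+(t_*,x_1)R_-(t_*,x_1)\le P_+\big(R_-(0,0)+\eta\mu\big)\le M'^2+K\eta .$$
This is false for small $\mu_0$. ∎

## IV. Fast Collisions

As in [6], the initial data are those of $\phi_1+\phi_2$, where two rest-frame profiles are boosted towards each other:
$$\begin{aligned}\phi_1&=\Phi_1\big(\gamma(t-v(x+x_0)),\,\gamma(x+x_0-vt),\,y\big),\\ \phi_2&=\Phi_2\big(\gamma(t+v(x-x_0)),\,\gamma(x-x_0+vt),\,y\big).\end{aligned} \tag{4.1}$$
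The profiles need not be exact solutions. We assume only that at $t=0$
$$\|\phi_1\|_4+\gamma^{-1}\|D_-\phi_1\|_4+\gamma\|D_+\phi_1\|_4\le A\epsilon\,e^{-\epsilon\gamma|x+x_0|}, \tag{4.2}$$
with $0<\epsilon\le1$, and that $\phi_2$ obeys the mirror-image bound.

This holds for every smooth profile that is exponentially localized, with its derivatives, uniformly in time. It includes truncated Fodor oscillons of any amplitude and phase, and kicked sphalerons. For Fodor oscillons in $d=1$, $\epsilon$ is the expansion parameter and $A$ is independent of $\epsilon$.

Put $\Lambda=\epsilon\gamma$, and let superscripts label the individual lumps. From (4.2),
$$P_+^{(1)}\le C\Lambda,\qquad |P_-^{(1)}|\le C\epsilon/\gamma,\qquad P_+=P_+^{(1)}+O(\epsilon/\gamma), \tag{4.3}$$
together with the mirror-image relations.

### A. Free passage

We need a quantitative form of the free passage of [11]. Let $f_j$ be the initial value of $\phi_j$, and write
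$$\phi=f_1(x-t,y)+f_2(x+t,y)+\xi .$$

**Lemma 5.** *Fix $A$, $\bar x$ and $T>0$. Suppose that each lump is $0$-confined and $0\le x_0\le\bar x$, and put $t_1=x_0+T$. For large $\gamma$, we have $\|\xi\|_2\le C_T/\gamma$ on $0\le t\le t_1$. Moreover*
$$R_-(t_1,0)\le P_-^{(1)}+\mathcal E,\qquad L_+(t_1,0)\le P_+^{(2)}+\mathcal E,\qquad\int_{|x|\le T/2}|e(t_1,x)|\,dx\le\mathcal E,$$
*where $\mathcal E=C_T\gamma^{-2}+C\Lambda e^{-\Lambda T}$. The constants are independent of $\epsilon$, and $C$ is independent of $T$.*

*Proof.* Initially $\xi=0$ and $\xi_t=D_+\phi_1+D_-\phi_2$. It satisfies
$$\xi_{tt}-\Delta\xi=\Delta_y(f_1+f_2)-V'(\phi).$$
After a Fourier transform in $y$, the retarded kernel is $\frac12J_0(|k|\sqrt{t^2-x^2})$ on $|x|<t$, and is bounded by $\frac12$.

Let $a_j=\|f_j\|_4$, so that $\int a_j\,dx\le2A/\gamma$. The space $H^2(\mathbb R^{d-1})$ is an algebra. While $\|\xi\|_2\le1$, the source therefore has norm at most $C(a_1+a_2+\|\xi\|_2)$. Gronwall's inequality gives $\int\|\xi\|_2\,dx\le C_T/\gamma$, and the kernel bound then gives $\sup_x\|\xi\|_2\le C_T/\gamma$. This closes the bootstrap, and also gives $\int\|\xi\|_2^2\,dx\le C_T\gamma^{-2}$.

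Next integrate $D_-D_+\xi=\Delta_y\phi-V'(\phi)$ along left-moving rays. The contributions of $a_1$, of $\|\xi\|_2$ and of the initial data are each at most $C_T/\gamma$ in both $L^1_x$ and $L^\infty_x$. The contribution of $a_2$ is at most $Ct_1a_2(x+t_1)$. Adding $D_+f_2$, we get for $\gamma\ge t_1$
$$\|D_+\phi(t_1,x)\|\le C\Lambda e^{-\Lambda|x+T|}+r(x),\qquad\int r^2dx\le C_T\gamma^{-2}.$$
Hence $\int_{-T/2}^\infty\|D_+\phi\|^2dx\le\mathcal E$, after enlarging the constants. The mirror-image bound holds for $D_-\phi$.

For the potential term, use $|U[f+h]-U[f]|\le C(\|f\|_2\|h\|_2+\|h\|_2^2)$ with $f=f_1$ and $h=f_2+\xi$. Since $U[f_1]\ge0$,
$$\int_0^\infty U[\phi]\,dx\le\int_{\mathbb R}U[f_1]\,dx+\mathcal E\le P_-^{(1)}+\mathcal E .$$
Taking $f=0$ bounds $\int|U|\,dx$ on $|x|\le T/2$. Adding the kinetic and potential terms proves the lemma. ∎

### B. A critical speed

**Theorem 1.** *Let $d=1,2$ or $3$. Fix $A$, $\epsilon$, $\bar x$ and $M<M_S$. There is a $\gamma_*$ such that the vacuum survives every collision with $\gamma\ge\gamma_*$ and $0\le x_0\le\bar x$ between two subcritical lumps that obey (4.2) and have masses at most $M$.*

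*Proof.* Choose $c$ as at the end of Sec. II, so that both lumps are $2c$-confined, and choose $M'\in(M,M_c)$. By (4.3), we can take $\mu=K_0/\gamma$ with $P_-^{(1)},P_+^{(2)}\le\mu/2$ and $P_\pm\le K/\mu$, where $K_0$ and $K$ are independent of $\gamma$. Take $\ell_0,\delta,\mu_0$ from Lemma 4, and put $T=2\ell_0$.

As $\gamma\to\infty$ we have $\mathcal E=o(\mu)$. So (3.2) holds, with the time origin moved to $t_1$. Also
$$P_+R_-(t_1,0)\le P_+^{(1)}P_-^{(1)}+o(1)\le M'^2,$$
and likewise on the left.

For $x\ge0$ at time $t_1$, the slices of $\phi$ differ from those of $f_1$ by $o(1)$ in $H^2$. Either $\|\phi\|\le\rho$, or
$$U[\phi]-c\|\phi\|^2\ge c\|f_1\|^2-o(1)>0.$$
In both cases the point is $c$-confined. The same holds for $x\le0$, so Lemma 4 applies. ∎

While the lumps overlap, their sum may go beyond the barrier. Theorem 1 shows that this has no lasting effect. In particular, for any subcritical oscillon profile, the sequence of decay windows found in [6] must end before $v=1$.

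### C. Small-amplitude oscillons

For small $\epsilon$, the speeds forbidden by Theorem 1 overlap those forbidden by energy conservation.

**Theorem 2.** *Let $d=1$, and fix $s>0$ and $b>0$. There is an $\epsilon_0>0$ such that two third-order Fodor oscillons with parameter $\epsilon\le\epsilon_0$ satisfy*
$$\phi(t,x)<\tanh s\qquad\text{for all }t\ge0\text{ and all }x.$$
*This holds for every speed $0\le v<1$, all phases, and every half-separation $0\le x_0\le b\,(1+1/(\epsilon\gamma))$.*

Here $1/(\epsilon\gamma)$ is the contracted width, so well-separated oscillons are included at every speed.

*Proof.* The initial amplitude is at most $2A\epsilon$ and the total energy is at most $C\Lambda$. There is therefore a $\Lambda_0>0$ such that, for $\Lambda\le\Lambda_0$ and small $\epsilon$, the entire field is subcritical.

Suppose $\Lambda\ge\Lambda_0$. Then $x_0$ is bounded, and $\gamma\ge\Lambda_0/\epsilon$ is large. Apply Lemma 4 with $M'=M_S/2$, $K=M'^2$ and a small $c$. Put $\mu=\mu_1/\Lambda$, with $\mu_1$ so small that $\mu\le\mu_0$ and $P_\pm\mu\le K$. It remains to check (3.2) and confinement.

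By (4.3) and Lemma 5, the three quantities in (3.2), at time $t_1$ and divided by $\mu$, are at most
$$\mu_1^{-1}\big(C\epsilon^2+C_T\epsilon^2/\Lambda_0+C\Lambda^2e^{-\Lambda T}\big).$$
First choose $T\ge2\ell_0$ so that the last term is small for all $\Lambda\ge\Lambda_0$. Then choose $\epsilon_0$ to make the other two small. Finally, $|\phi|\le2A\epsilon+C_T/\gamma\le\rho$ up to time $t_1$. So the field is confined until $t_1$, and Lemma 4 confines it thereafter. ∎

## V. Collisions that Trigger Decay

### A. Runaway of the sphaleron

Let $\mathcal H=-\Delta+V''(S)$. The zero mode $S_x$ changes sign, so the lowest eigenvalue $-\nu^2$ is negative. It is simple and isolated. Its normalized eigenfunction $\psi>0$ is radial and decays at any exponential rate below $\sqrt{1+\nu^2}$. Put
$$\mathcal G(t)=\frac{\sin(t\sqrt{\mathcal H})}{\sqrt{\mathcal H}},\qquad N(\xi)=(3\alpha-6S)\xi^2-2\xi^3 .$$
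For very negative $t$, the contraction principle in $H^k$, $k\ge3$, gives a radial solution of
$$\Xi(t)=e^{\nu t}\psi+\int_{-\infty}^t\mathcal G(t-t')N(\Xi(t'))\,dt'. \tag{5.1}$$
The integral and its time derivative are $O(e^{2\nu t})$. Then $\phi_{\rm u}=S+\Xi$ extends to a global solution of energy $M_S$.

Since $\sigma=0$ for $S$, and the first variation of $U$ at a slice of $S$ is $S_{xx}$,
$$U[S+\lambda h]=\tfrac12\|S_x\|^2+\lambda\int hS_{xx}\,dy+O(\lambda^2). \tag{5.2}$$
Note that $S_{xx}<0$ on the plane $x=0$.

We shall also use an identity for $E_R=\frac12(R_++R_-)$, the energy to the right of a point. As $D_+E_R=\partial_xR_-$,
$$\frac d{dt}\int_{t+z}^{t+z_1}E_R\,dx=R_-(t,t+z_1)-R_-(t,t+z). \tag{5.3}$$

**Lemma 6.** *The solution $\phi_{\rm u}$ has a point at which $R_-<0$.*

*Proof.* Put $m=M_S/2$. Reflection symmetry gives
$$R_-(t,-x)=2m-R_+(t,x). \tag{5.4}$$
Suppose that $R_-\ge0$ everywhere, so that $R_+\le2m$.

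Say that a point is *behind a wall* if, at or to the right of it, there is a nonzero slice with $U\le0$. By (2.3) this is a closed condition. The outermost such slice, at $X(t)$, is $0$-critical, and Lemma 1 gives $R_+R_-\ge m^2$ there.

For very negative $t$, the point $(t,0)$ is behind a wall, by (5.2). At this point
$$R_-=m+\nu e^{\nu t}\int_{x>0}\psi S_x+O(e^{2\nu t})<m .$$

Now start from any point behind a wall with $R_-\le r<m$, and follow its right-moving ray. Suppose that the ray stays behind a wall only up to a finite time. At that time it is still behind a wall, and $U\ge0$ everywhere to its right. So (2.2) gives $R_-\le r$ at $X$, whence $r>0$ and $R_+\ge m^2/r$ there. By (5.4), the mirror point $-X$ is a new starting point, with
$$R_-\le2m-\frac{m^2}r=r-\frac{(m-r)^2}r .$$
The decrements are bounded below, so this can happen only finitely often.

Hence some ray $x=t+z_0$ stays behind a wall for all $t\ge t_0$. Choose $z_1$ so that $R_-(t_0,t_0+z)\le m/4$ for $z\ge z_1$. By (2.2) this bound persists. At $X(t)$ we have $R_-\ge m^2/R_+\ge m/2$, so $z=X(t)-t$ lies in $[z_0,z_1]$. On the ray with this value of $z$, (2.2) gives $R_-\ge m/2$ at all earlier times.

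The integral in (5.3) therefore falls by at least $m(t-t_0)/4$ between $t_0$ and $t$. But $R_-$ is bounded above for $t\ge t_0$, by (2.2). So $R_+$, and hence $E_R$, is bounded below, by (5.4). This is a contradiction for large $t$. ∎

### B. The kick

As the target we take a slightly contracted sphaleron,
$$\Phi_1=S-\kappa\chi,\qquad\kappa>0 .$$
Here $\chi\ge0$ is a smooth, compactly supported radial cut-off of $\psi$, with $\chi(0)>0$ and $\langle\chi,\mathcal H\chi\rangle<0$. Inward perturbations of this kind are seen to evolve into oscillons [4, 8].

For small $\kappa$, (5.2) shows that $U[\Phi_1]\ge0$ on every slice. Put $E_1=\frac12\int\|\partial_x\Phi_1\|^2dx$ and $E_2=\int U\,dx$. Then $E_1+E_2<M_S$, and the boosted target has
$$P_+P_-=4E_1E_2+\gamma^{-2}(E_1-E_2)^2\le(E_1+E_2)^2 .$$
So the target is subcritical, uniformly in $\gamma$.

The projectile $\Phi_2(t,x,y)$ is any smooth profile with bounded derivatives and spatial support in a fixed compact set. Define
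$$I_n(y)=\int\Phi_2(z,z,y)^n\,dz,\qquad w=\psi e^{\nu x},$$
$$\mathcal K=\int w\,\big[(3\alpha-6S)I_2-2I_3\big]\,dx\,dy. \tag{5.5}$$

**Theorem 3.** *Let $d=1,2$ or $3$, and suppose that $\mathcal K>0$. For every sufficiently large $b$ there are $k,\gamma_0>0$ such that the collision (4.1) makes the vacuum decay whenever*
$$x_0=b/\gamma,\qquad\gamma\ge\gamma_0,\qquad0<\kappa\le k\gamma^{-2}.$$

*Proof.* Until the last step, $(t,x)$ are coordinates in the rest frame of the target. The initial surface is $t=-vx$. Put $\Gamma=\gamma^2(1+v^2)$ and $u=2v/(1+v^2)$. The projectile is
$$\phi_2=\Phi_2\big(\Gamma(t+ux)-2vb,\ z,\ y\big),\qquad z=\Gamma(x+ut)-2b .$$

Let $\xi=\phi-\phi_1-\phi_2$ after the initial surface, and $\xi=0$ before it. Then
$$\xi_{tt}+\mathcal H\xi=h_0+h_1+N(\xi).$$
After the initial surface, $h_0=-(\partial_t^2-\Delta)(\phi_1+\phi_2)-V'(\phi_1+\phi_2)$, and before it $h_0=0$. The term $h_1$ is $\xi(\phi_2-\kappa\chi)$ times a polynomial in the fields. All sources vanish before a time independent of $\Gamma$.

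We use the spaces $Y=(L^2_x\cap L^\infty_x)H^2_y$ and $Z=L^1_xH^2_y$. The projectile has thickness $O(1/\Gamma)$, so for $\|\xi\|_Y\le1$
$$\|h_0\|_Z\le C/\Gamma,\qquad\|h_1\|_Z\le C\|\xi\|_Y/\Gamma,\qquad\|N(\xi)\|_Z\le C\|\xi\|_Y^2 .$$

*The propagator.* For some $\nu_1\in(0,\nu)$ and all $t\ge0$,
$$\Big\|\mathcal G(t)h-\frac{e^{\nu t}}{2\nu}\langle\psi,h\rangle\psi\Big\|_Y\le Ce^{\nu_1t}\|h\|_Z. \tag{5.6}$$
It suffices to prove this for $h\perp\psi$. The free Klein–Gordon propagator $\mathcal G_0$ has a bounded Bessel kernel, as in Lemma 5, so it maps $Z$ to $Y$ with norm at most $C(1+t)$. Project
$$\mathcal G(t)h=\mathcal G_0(t)h-\int_0^t\mathcal G(t-t')\,(V''(S)-1)\,\mathcal G_0(t')h\,dt'$$
away from $\psi$. The spectral theorem then gives (5.6) with $L^2(\mathbb R^d)$ in place of $Y$.

Now use the same formula with $\mathcal G$ and $\mathcal G_0$ interchanged under the integral. Each use gains one derivative in the integral term and keeps the growth rate. Three uses put that term in $H^1_xH^2_y\subset Y$, which proves (5.6).

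*The unstable amplitude.* Put
$$\lambda=\frac1{2\nu}\int e^{-\nu t}\langle\psi,h_0\rangle\,dt .$$
The terms containing $\chi$ contribute $O(\kappa)$. In the rest, change variable from $x$ to $z$. At fixed $(t,z)$, as $\Gamma\to\infty$, we have $x\to-t$, the first argument of $\Phi_2$ tends to $z$, and the region after the initial surface becomes $x<2b+z$. By dominated convergence,
$$2\nu\Gamma\lambda=\int_{x<2b+z}w\,\big[-(\partial_t^2-\Delta)\Phi_2-V'(S+\Phi_2)+V'(S)\big]\,dx\,dz\,dy+o(1)+O(\kappa\Gamma).$$
Here $\Phi_2$ and its derivatives are evaluated at $(z,z,y)$, and $S$ and $w$ at $(x,y)$.

As $b\to\infty$ the restriction on $x$ disappears. The term $(\partial_t^2-\partial_x^2)\Phi_2$ is a total $z$-derivative and drops out. The other terms linear in $\Phi_2$ also drop out, because
$$\int(\Delta_y-V''(S))\,w\,dx=\int e^{\nu x}(\nu^2\psi-\psi_{xx})\,dx=0 .$$
What remains is $\mathcal K$. So for large $b$, small $k$ and large $\gamma$, the product $\Gamma\lambda$ lies between two positive constants.

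*Convergence to $\phi_{\rm u}$.* Define $t_\Gamma=O(\log\Gamma)$ by $\lambda e^{\nu t_\Gamma}=1$. Put $\tau=t-t_\Gamma$ and $\tilde\xi(\tau)=\xi(t)$. By (5.6), the response to $h_0$ is $e^{\nu\tau}\psi+O(\Gamma^{-1}e^{\nu_1t})$.

A continuity argument now gives $\|\tilde\xi(\tau)\|_Y\le Ce^{\nu\tau}$ for $\tau\le\tau_0$, with $\tau_0$ fixed and very negative. Indeed, under this bound $N$ contributes $O(e^{2\nu\tau})$ and $h_1$ contributes $O(e^{\nu\tau}\Gamma^{-1}\log\Gamma)$.

Along any sequence of admissible parameters with $\Gamma\to\infty$, let $\Delta_*(\tau)=\limsup\|\tilde\xi(\tau)-\Xi(\tau)\|_Y$. Subtracting (5.1) and using Fatou's lemma gives
$$e^{-\nu\tau}\Delta_*(\tau)\le C\int_{-\infty}^\tau\Delta_*(\tau')\,d\tau'\le Ce^{\nu\tau_0}\sup_{\tau'\le\tau_0}e^{-\nu\tau'}\Delta_*(\tau').$$
So $\Delta_*=0$ if $\tau_0$ is negative enough.

The $L^2$ norms of $h_0$ and $h_1$ are $O(\Gamma^{-1/2})$, and they act for a time $O(\log\Gamma)$. The free energy inequality and dominated convergence therefore give $(\tilde\xi,\tilde\xi_\tau)\to(\Xi,\Xi_\tau)$ in $H^1\times L^2$ at $\tau_0$.

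At that time the projectile and the initial surface both lie in $x<-t_\Gamma/2$. By causality and continuous dependence, $R_-$ at each fixed $(\tau,x)$ with $\tau\ge\tau_0$ converges to its value for $\phi_{\rm u}$. By Lemma 6 and (2.2), $R_-<0$ at some such point for all large $\gamma$.

*Irreversibility.* Return to the original frame. The quantity $R_-$ is the flux of a conserved current through any spacelike half-line, and a boost multiplies it by a positive factor. So it is negative at a point in this frame too. By (2.2), it stays below a negative constant along a ray $x=t+z$.

Beyond some ray $x=t+z_1$ the field is exactly the boosted sphaleron, for which $R_-\ge0$. Thus the integral in (5.3) grows at least linearly. At each late time there is then a point with energy at least $k't$ to its right, for some $k'>0$. The energy to its left is at most $C-k't$. As $V$ is bounded below, the volume of the region where $V(\phi)<0$ grows at least linearly. ∎

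### C. The sign of the kick

Assume that $I_2$ is not identically zero.

**One dimension.** Let a bar denote the average with weight $w$. Since $\mathcal Hw=-2\nu w'$, we have $\overline{\mathcal Hh}=2\nu\overline{h'}$. The choices $h=1$, $h=S'$ and $h=S$ give in turn
$$\overline{V''(S)}=0,\qquad\overline{V'(S)}=0,\qquad\overline{S\,V''(S)}=2\nu\overline{S'}<0 .$$
The last sign follows from $\int wS'\,dx=\int\psi\sinh(\nu x)S'\,dx<0$. Now average the identity
$$3V'(S)-(S-\tfrac12\alpha)V''(S)=\tfrac12\alpha-(3\alpha^2-2)S .$$
This gives $\overline S<\alpha/(6\alpha^2-4)$. Since $I_3\le I_2\sup\Phi_2$, we obtain $\mathcal K>0$ whenever
$$\sup\Phi_2\le\frac{9\alpha(\alpha^2-1)}{2(3\alpha^2-2)} .$$
For every $s>0$, this includes any sufficiently small Fodor oscillon with its tails cut off smoothly, at any phase.

**Two and three dimensions.** By (5.5), $\mathcal K>0$ if
$$6S+2\sup\Phi_2<3\alpha$$
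on the cylinder swept out by the projectile. For every $s$, this holds for a projectile of small amplitude at a large enough impact parameter. For small $s$ it also holds head-on, because $\max S=O(1/\alpha)$ as $\alpha\to\infty$ [15, Theorem 3].

### D. A window of decay

By (4.2), the projectile has mass at most $CA^2\epsilon$. It is therefore subcritical, uniformly in $\gamma$, if it is a small cut-off Fodor oscillon in $d=1$, or a small multiple of a fixed profile in any dimension. Theorems 1 and 3 then apply to the same initial data.

**Corollary.** *For $d=1,2,3$ and every $s>0$, there is a projectile such that the following holds for all small $\kappa>0$. The target and the projectile are each subcritical. Their collision makes the vacuum decay for*
$$\gamma_0\le\gamma\le\sqrt{k/\kappa},$$
*and the vacuum survives it for all $\gamma\ge\gamma_*(\kappa)$.*

In particular, $\gamma_*$ in Theorem 1 cannot stay bounded as $M\to M_S$.

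## VI. Conclusions

The sphaleron mass gives a lower limit on the energy needed for vacuum decay. We have shown that, for two given subcritical lumps, there is also an upper limit. In one dimension, small Fodor oscillons leave no room between the two limits, so kinetic energy cannot make up for a lack of rest mass. Both statements hold for all time, whatever radiation or further oscillons the collision produces.

We have also proved that a collision of two individually harmless lumps can nucleate a bubble that grows without limit. This holds in two and three dimensions as well as one, and gives a partial answer to the question raised in [6].

Several points remain open. The target in Theorem 3 is close to the sphaleron and is struck before it relaxes into an oscillon. The moderate-speed decays simulated in [6], and their counterparts for relaxed oscillons in higher dimensions, are therefore not proved here. We have not evaluated $\gamma_*$ or $\epsilon_0$, and we have not treated the model with negative quartic term. It would be useful to know how fast $\gamma_*$ grows as the mass of a lump approaches $M_S$.
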